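\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\bo}{\mathfrak{b}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\divi}{\operatorname{div}}
\begin{document}
\title[The gap for geometric overdetermined systems]
{The Gap Phenomenon for Geometric Overdetermined Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
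\begin{abstract}
Branson, \v{C}ap, Eastwood, and Gover bounded the solution spaces of a wide
class of overdetermined equations by those of the flat case. We determine the
bounds that hold once the geometry is not flat. For parabolic geometries of
split simple type and rank at least three they are sharp for every first BGG
operator. In particular, we find the largest possible number of Killing tensors
of any valence on a non-flat projective manifold of dimension at least three.
A separate argument deals with surfaces and proves a conjecture of Kruglikov.
\end{abstract}
\maketitle

\section{Introduction}
A linear ordinary differential equation of order $k$ has $k$ independent
solutions, whatever its coefficients. For overdetermined partial differential
equations the symbol gives only an upper bound. Branson, \v{C}ap, Eastwood, and
Gover~\cite{bceg} showed that an equation whose symbol is a Cartan product
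prolongs to a closed system on a bundle $V=V_0\oplus\dots\oplus V_N$, induced by
an irreducible representation $\V$ of a semisimple Lie algebra. Solutions are
therefore determined by their $N$-jets and, in the linear case, form a space of
dimension at most $\dim\V$. This was extended to filtered manifolds
in~\cite{eg,neusser} and made invariant in~\cite{hsss}. In each case the bound
is the one attained by the flat geometry.

The problem of finding the best bound for geometries that are \emph{not} flat
is known as the gap problem. For infinitesimal symmetries of complex or split
parabolic geometries it was solved by Kruglikov and The~\cite{kt}. Otherwise, it
seems to have been settled only for individual equations. Gregorovi\v{c} and
\v{S}ilhan~\cite{gs} treat almost Einstein scales. Moy~\cite{moy} treats metrics
compatible with a torsion-free Grassmannian structure, and finds that the model
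of~\cite{kt} is extremal for that equation too. On a surface of non-constant
curvature there are classically at most four Killing tensors of valence
two~\cite{koenigs}. In valence three, Kruglikov~\cite[\S12]{kruglikov} proved
the bound seven and conjectured four. Matveev and Shevchishin~\cite{ms}
confirmed this in the presence of a Killing field.

This article has two parts. Firstly, in rank at least three we show that the
homogeneous models of~\cite{kt} are extremal for all representations $\V$ at
once, and we identify their solution spaces algebraically (Theorem~\ref{main}).
This replaces both bounds of~\cite{bceg} by their sharp non-flat counterparts.
Secondly, we obtain explicit answers for Killing tensors, including the case of
surfaces, which needs another method. We begin with the extremal examples.

\subsection{An affine example}
On $\mathbb{R}^n$, for $n\geq3$, consider Egorov's connection~\cite{egorov},
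whose geodesics satisfy
\begin{equation}\label{egorov}
\ddot x_1=\dots=\ddot x_{n-1}=0,\qquad \ddot x_n=2\epsilon p\,\dot x_1,
\qquad\mbox{where }p=x_1\dot x_2-x_2\dot x_1 .
\end{equation}
For $\epsilon\neq0$ it is not projectively flat. Solutions of
$\nabla_{(a}\sigma_{b)}=0$ are linear first integrals. Besides the flat ones not
involving $x_n$, we have
$$\dot x_n-2\epsilon px_1\quad\mbox{and}\quad
x_1\dot x_n-x_n\dot x_1-\epsilon px_1^2,$$
making $\binom n2+2$ in all. We shall see that no volume-preserving torsion-free
connection does better, in any valence, unless it is projectively flat. In
valence two the maximum is
$$\frac{n(n+1)^2(n+2)}{12}-\frac{(n-2)(n^2-n+6)}{3},$$
the first term being the bound of~\cite{bceg}.

\subsection{Two metric examples}
\subsubsection{Example}
Let $n\geq4$, take coordinates $\xi,\eta\in\mathbb{R}^2$ and
$b\in\mathbb{R}^{n-4}$, and put
\begin{equation}\label{wave}
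g_\epsilon=2\,d\xi\cdot d\eta+db\cdot db+\epsilon(\xi_1d\xi_2-\xi_2d\xi_1)^2,
\end{equation}
where $db\cdot db$ has any signature. This metric controls all conformal
structures that are not flat, including Riemannian ones. For instance,
by~\cite{bceg} the solutions of
$$\mbox{the trace-free part of }\nabla_{(a}\nabla_b\sigma_{c)}=0$$
are determined by their $4$-jets and span at most $n(n+2)(n+4)/3$ dimensions.
If the Weyl tensor is not identically zero, we shall find that $2$-jets at a
suitable point suffice, so that at least $n(n+1)$ dimensions are lost.

\subsubsection{Example}\label{koenigsexample}
Koenigs' metric $x(dx^2+dy^2)$ on $\{x>0\}$ has non-constant curvature. Its
geodesic flow has the first integrals $p_y$ and
$$H=\frac{p_x^2+p_y^2}{x},\qquad F_1=p_xp_y-\frac y2H,\qquad
F_2=p_y(yp_x-xp_y)-\frac{y^2}4H.$$
As $p_y,H,F_1$ are independent, the relations between $p_y^2,H,F_1,F_2$ are
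generated by the quadric $F_1^2+HF_2+(p_y^2)^2=0$. Hence there are at least
$(r+1)^2$ independent Killing tensors of valence $2r$. Multiplying by $p_y$
gives as many of valence $2r+1$. We shall show that this is optimal.

\subsection{Discussion}
The main idea is to rescale a given geometry anisotropically about a point so
that exactly one component of its curvature survives. Solutions cannot be lost
in the limit. This is an algebraic relative of Penrose's plane wave
limit~\cite{penrose} and Geroch's hereditary properties~\cite{geroch}. The
models that arise as limits are those of~\cite{kt}, where lowest weight
curvature is shown to maximise symmetry. The new point is that every non-flat
geometry degenerates to one of them.

\section{Formulation of the main results}
Throughout, $M$ is a connected smooth $n$-manifold. For symmetric $\sigma$, the
equation
\begin{equation}\label{killing}
\nabla_{(a_0}\cdots\nabla_{a_m}\sigma_{b_1\cdots b_\ell)}=0
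\end{equation}
says that $F=\sigma_{b_1\cdots b_\ell}\dot x^{b_1}\cdots\dot x^{b_\ell}$ is a
polynomial of degree at most $m$ along each affinely parametrised geodesic.
Killing tensors are the case $m=0$. The bound of~\cite{bceg} is the number of
semistandard tableaux of shape $(m+\ell,\ell)$ with entries in
$\{1,\dots,n+1\}$.

\begin{theorem}\label{affine}
Let $n\geq3$ and let $\nabla$ be a volume-preserving torsion-free connection
that is not projectively flat. The dimension of the solution space of
\eqref{killing} is at most the number of these tableaux in which the number of
$2$'s in the first row does not exceed the total number of $3$'s. Equality holds
for \eqref{egorov}, for all $m$ and $\ell$.
\end{theorem}

\begin{theorem}\label{surfaces}
Let $n=2$ and let $\nabla$ be as in Theorem~\ref{affine}. The Killing tensors of
valence $\ell\geq2$ form a space of dimension at most
$(\lfloor\ell/2\rfloor+1)^2$. This is attained, for all such $\ell$, by a
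Riemannian metric.
\end{theorem}
\noindent The case $\ell=3$ contains Kruglikov's conjecture.

\begin{theorem}\label{conformal}
Let $n\geq4$ and let $\nabla$ be the Levi-Civita connection of a metric of any
signature that is not conformally flat. For trace-free $\sigma$, consider the
trace-free part of \eqref{killing}. At each point of some non-empty open set,
solutions are determined by their $(m+\ell)$-jets. Hence they span at most
$\sum_{i\leq m+\ell}\rank V_i$ dimensions. For \eqref{wave} the order $m+\ell$
cannot be lowered.
\end{theorem}
\noindent The order given by~\cite{bceg} is $N=2(m+\ell)$.

\subsection{Other geometries}
Let $G$ be a real Lie group whose complexified Lie algebra $\g$ is simple of
rank at least three, and let $P\subset G$ be parabolic. We complexify all Lie
algebras, modules, and solution spaces. Write $\g=\g_-\oplus\g_0\oplus\p_+$ for
the grading, which need not be a $|1|$-grading, and $Z$ for the grading element.
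Choose a Cartan subalgebra $\mathfrak h\subset\g_0$ and a Borel subalgebra $\bo$
with $\mathfrak h\subset\bo\subset\p$. Let $\alpha_i$ be the simple roots, $s_i$
the simple reflections, $\theta$ the highest root, and
$I=\{i:\alpha_i(Z)=1\}$. For each positive root $\beta$ fix $f_\beta\in\g$ of
weight $-\beta$, and put $f_i=f_{\alpha_i}$. The $f_\beta$ span a subalgebra
$\n=\g_-\oplus\n_0$ with $\n_0\subset\g_0$.

Let $\V$ be an irreducible $G$-module. Suppose that $\V^*$ has highest weight
$\lambda=\sum m_i\omega_i$ and highest weight vector $v$. Recall that
\begin{equation}\label{presentation}
\textstyle\V^*=U(\n)\big/\sum_iU(\n)f_i^{m_i+1}.
\end{equation}
Put $\E=\V/\p_+\V$, so that $\E^*=U(\n_0)v$. For $j\in I$, let $\mathbb F_j$ be
the summand of $H_1(\p_+,\V)$ whose dual has a highest weight vector $v_j$ of
weight $\lambda-(m_j+1)\alpha_j$.

Let $(\G\to M,\omega)$ be a regular normal parabolic geometry of type
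$(G,P)$, as in~\cite{cs}, and write $\widehat X=\omega^{-1}(X)$ for $X\in\g$.
The modules $\E$ and $\bigoplus_j\mathbb F_j$ induce bundles $E$ and $F$, whose
sections we view as equivariant functions on $\G$. Call a linear operator
$D:E\to F$ \emph{admissible} if, for suitably scaled $v_j$,
\begin{equation}\label{admissible}
\langle v_j,D\sigma\rangle=
\Big(\widehat f_j^{\,m_j+1}+\sum_{r=0}^{m_j}a_{jr}\widehat f_j^{\,r}\Big)
\langle v,\sigma\rangle\qquad\mbox{for all }j\in I,
\end{equation}
where the $a_{jr}$ are smooth functions on $\G$. In the $|1|$-graded case such
an operator has order $m_j+1$ and the Cartan product as its symbol. All first
BGG operators~\cite{css} are admissible, as are the operators above
(Lemma~\ref{examples}). Some condition tying $D$ to the geometry is necessary:
the flat operator $\partial_a\partial_b$ of any chart has the same symbol as
$\nabla_a\nabla_b$, however curved $\nabla$ may be.

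Let $\W$ be the set of $w=s_js_k$, with $j\neq k$, such that $\alpha_j$ and
$s_j\alpha_k$ are roots of $\p_+$ and
$$\mu_w=\alpha_j+s_j\alpha_k-w\theta$$
is positive on $Z$. Define $\phi_w:\Lambda^2\n\to\n$ by
$\phi_w(f_{\alpha_j},f_{s_j\alpha_k})=f_{w\theta}$, with value zero on all other
pairs of root vectors. Let $\n_w$ be $\n$ with the bracket
$[X,Y]-\phi_w(X,Y)$, so that just one structure constant has changed. In
imitation of \eqref{presentation}, put
$$\textstyle\U_w=U(\n_w)\big/\sum_iU(\n_w)f_i^{m_i+1}.$$
Let $N_w$ be the least integer such that $\U_w$ is spanned by words in the
$f_\beta$ having at most $N_w$ letters from $\g_-$.

\begin{theorem}\label{main}\mbox{ }
\newline{\rm(1)} Suppose the geometry is not flat. There exist $w\in\W$ and a
non-empty open set $M'\subset M$ such that, for every $\V$ and every admissible
$D$,
$$\dim\ker D\leq\dim\U_w,$$
and each solution is determined by its $N_w$-jet at any point of $M'$.
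\newline{\rm(2)} If $\V$ is non-trivial, then $\dim\U_w<\dim\V$ for all
$w\in\W$.
\newline{\rm(3)} If $G$ is split, then for each $w\in\W$ there is a non-flat
homogeneous geometry $M_w$ on which both bounds in {\rm(1)} are attained by
every first BGG operator.
\end{theorem}

\begin{corollary}
For split $G$, the largest dimension of the kernel of a first BGG operator on a
non-flat geometry is $\max_{w\in\W}\dim\U_w$.
\end{corollary}
\noindent We prove Theorem~\ref{main} in \S\ref{algebra} and \S\ref{proof},
Theorems~\ref{affine} and~\ref{conformal} in \S\ref{explicit}, and
Theorem~\ref{surfaces} in \S\ref{surfaceproof}.

\section{Algebraic ingredients}\label{algebra}
Identify $\Lambda^2\p_+\otimes\g$ with the $\g$-valued $2$-cochains on $\g_-$,
with differential $\partial$ and codifferential $\partial^*$. Then $\phi_w$ is
an element of weight $\mu_w$. We use two consequences of Kostant's
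theorem~\cite{kostant}.
\begin{itemize}
\item[(K1)] As a $\g$-valued cochain on $\n$, each $\phi_w$ is closed and not
exact.
\item[(K2)] The weight vectors in $\ker\partial\cap\ker\partial^*$ that are
killed by $\n_0$ and have weight positive on $Z$ are the multiples of the
$\phi_w$, for $w\in\W$.
\end{itemize}
The hypothesis on the rank enters as follows. Given $w=s_js_k$, choose
$i\neq j,k$. Then $\alpha_i$ has the same positive coefficient in $w\theta$ as
in $\theta$. Thus $w\theta$ is a positive root other than $\alpha_j$ and
$s_j\alpha_k$, and
\begin{equation}\label{negative}
\parbox{.8\textwidth}{the coefficient of $\alpha_i$ in $\mu_w$ is negative, and
no weight of $\Lambda^2\p_+\otimes\g$ has a smaller one.}
\end{equation}
Call $h\in\mathfrak h$ \emph{positive} if all $\alpha_i(h)>0$. Given such an
$h$, we assign to a vector of weight $\nu$ the \emph{degree} $-\nu(h)$, so that
each $f_\beta$ has positive degree. The next lemma includes
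Theorem~\ref{main}(2).

\begin{lemma}\label{module}
The bracket on $\n_w$ makes it a nilpotent Lie algebra. Replacing $\phi_w$ by a
non-zero multiple changes neither $\dim\U_w$ nor $N_w$. Moreover,
$\dim\U_w\leq\dim\V$, strictly if $\V$ is non-trivial.
\end{lemma}
\begin{proof}
For every $\epsilon$, the bracket $[\,,]-\epsilon\phi_w$ satisfies the Jacobi
identity, by (K1) and because $\phi_w(\phi_w(\cdot,\cdot),\cdot)=0$. Since
$\mu_w$ has coefficients of both signs, it vanishes on some positive $h$. Then
$\n_w$ is graded by positive degrees, hence nilpotent. The automorphisms
$\exp\operatorname{ad}\mathfrak h$ rescale the $f_\beta$ and multiply $\phi_w$
by an arbitrary non-zero constant, which gives the second claim.

Now choose a positive $h$ with $\mu_w(h)>0$, and treat $\epsilon$ as an
indeterminate of degree $\mu_w(h)$. The definition of $\U_w$, applied over
$\C[\epsilon]$, yields a graded module $\mathbb M$ with
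$\mathbb M/\epsilon\mathbb M=\V^*$ and
$\mathbb M/(\epsilon-1)\mathbb M=\U_w$. By the graded Nakayama lemma,
$\mathbb M$ has $\dim\V$ generators over $\C[\epsilon]$. Being graded, it has
torsion only at $\epsilon=0$. So $\dim\U_w=\rank\mathbb M\leq\dim\V$, with
equality only if $\mathbb M$ is free.

In that case write the action on $\mathbb M\cong\V^*[\epsilon]$ as
$\rho+\epsilon\rho_1+\cdots$. The terms linear in $\epsilon$ in the commutation
relations say that $\rho\circ\phi_w$ is the coboundary of
$-\rho_1:\n\to\End\V^*$. If $\V$ is non-trivial, then $\g$ is a direct summand
of the $\g$-module $\End\V^*$. Projecting onto it contradicts (K1).
\end{proof}

\begin{lemma}\label{wall}
Let $\Omega$ be a non-empty set of weights of $\Lambda^2\p_+\otimes\g$, all
positive on $Z$. Let $\mathcal C$ be the set of positive $h$ with $\mu(h)>0$ for
all $\mu\in\Omega$. Suppose that, for each $h\in\mathcal C$, every
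$\mu\in\Omega$ minimising $\mu(h)$ is one of the $\mu_w$. Then there are
$\mu_w\in\Omega$ and a positive $h_0$ such that $\mu_w(h_0)=0$ and $\mu(h_0)>0$
for all other $\mu\in\Omega$.
\end{lemma}
\begin{proof}
The open polyhedral cone $\mathcal C$ is non-empty, since it contains the
positive elements near $Z$. So $\Omega$ contains some $\mu_w$ and, by
\eqref{negative}, not every positive $h$ lies in $\mathcal C$. Thus some wall of
$\mathcal C$ contains positive elements. Let $h_0$ be a generic one. The
elements of $\Omega$ that vanish at $h_0$ vanish on the wall, so they are
positive multiples of one another. The shortest of them minimises $\mu(h)$ for
$h\in\mathcal C$ near $h_0$, and so equals some $\mu_w$. By \eqref{negative},
$t\mu_w$ is not a weight for $t>1$.
\end{proof}

\section{Proof of the main theorem}\label{proof}
The curvature function $\kappa:\G\to\Lambda^2\p_+\otimes\g$ satisfies
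\begin{equation}\label{commute}
[\widehat X,\widehat Y]=\widehat{[X,Y]}-\widehat{\kappa(X,Y)},
\end{equation}
and $\kappa(X,\cdot)=0$ for $X\in\p$. Normality means that $\partial^*\kappa=0$.
Regularity means that the weights occurring in $\kappa$ are positive on $Z$.

For a word $a=X_1\cdots X_r$ in weight vectors of $\g$, put
$\widehat a=\widehat X_1\cdots\widehat X_r$. For $\sigma\in\Gamma(E)$, put
$s=\langle v,\sigma\rangle$. By equivariance,
$\widehat as=\langle av,\sigma\rangle$ for words in $\p$. In particular,
$\widehat f_i^{\,m_i+1}s=0$ for $i\notin I$, and $\bo$ acts on $s$ by scalars.
Letters from $\bo$ may be moved to the right by \eqref{commute} without
introducing curvature. So, by induction on length,
\begin{equation}\label{reduce}
\parbox{.8\textwidth}{each word in $\g$ acts on $s$ as a constant linear
combination of words in $\n$ of the same weight.}
\end{equation}

\begin{lemma}\label{examples}
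First BGG operators are admissible. So are the operators of
Theorems~\ref{affine} and~\ref{conformal}.
\end{lemma}
\begin{proof}
By~\cite{css}, $\sigma$ has a unique lift $\Sigma:\G\to\V$ whose tractor
derivative satisfies $\partial^*\nabla\Sigma=0$, and $D\sigma$ is the homology
class of $\nabla\Sigma$. Here
$$\langle u,\nabla_X\Sigma\rangle
=\widehat X\langle u,\Sigma\rangle-\langle Xu,\Sigma\rangle
\quad\mbox{for }u\in\V^*.$$
For $j\in I$ and $0\leq r\leq m_j$, the weight $(r+1)\alpha_j-\lambda$ occurs
once in $\p_+\otimes\V$ and not at all in $\Lambda^2\p_+\otimes\V$. The
corresponding component of $\nabla\Sigma$ is
$\langle f_j^rv,\nabla_{f_j}\Sigma\rangle$. It vanishes for $r<m_j$, because
$\partial^*$ is then injective on this weight space. Hence
$\langle f_j^rv,\Sigma\rangle=\widehat f_j^{\,r}s$ for $r\leq m_j$. The
component with $r=m_j$ is $\langle v_j,D\sigma\rangle$, and it equals
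$\widehat f_j^{\,m_j+1}s$.

In the other two cases $I=\{j\}$, densities are trivialised by a parallel volume
form, and $\nabla$ is a Weyl connection. Its horizontal field on
$\G/\exp\p_+$ corresponding to $f_j$ lifts to a field
$\widehat f_j+\widehat Y$ on $\G$, where $Y$ takes values in
$[\p_+,f_j]+\p_+\subset\bo$. Thus
$\langle v_j,D\sigma\rangle=(\widehat f_j+\widehat Y)^{m+1}s$. By
\eqref{reduce}, $\bo$ preserves the span of $s,\dots,\widehat f_j^{\,r}s$ for
each $r$, and \eqref{admissible} follows.
\end{proof}

\subsection*{First step}
We isolate one component of the curvature. Split $\kappa=\sum\kappa_\mu$ by
weight and let $\Omega=\{\mu:\kappa_\mu\not\equiv0\}$. Define $\mathcal C$ as in
Lemma~\ref{wall}.

\begin{proposition}\label{isolate}
If the geometry is not flat, there are $w\in\W$, a function $c\not\equiv0$ on
$\G$, and a positive $h_0$ such that $\kappa_{\mu_w}=c\phi_w$,
$\mu_w(h_0)=0$, and $\mu(h_0)>0$ for all other $\mu\in\Omega$.
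\end{proposition}
\begin{proof}
Let $h\in\mathcal C$ and let $\mu\in\Omega$ minimise $\mu(h)$. The Jacobi
identity for \eqref{commute} gives, for $X_1,X_2,X_3\in\g_-$,
$$-\partial\kappa(X_1,X_2,X_3)=\sum_{\mathrm{cyclic}}
\Big(\kappa(\kappa(X_1,X_2),X_3)+(\widehat X_3\kappa)(X_1,X_2)\Big).$$
The weights occurring on the right have the form $\mu'+\mu''$ or $\mu'+\beta$,
with $\mu',\mu''\in\Omega$ and $\beta$ a positive root. All of these exceed
$\mu$ at $h$, so $\partial\kappa_\mu=0$. Normality gives
$\partial^*\kappa_\mu=0$. For $f_\beta\in\n_0$, equivariance gives
$f_\beta\cdot\kappa_\mu=-\widehat f_\beta\kappa_{\mu-\beta}$, which is zero
because $\mu-\beta\notin\Omega$. By (K2), $\kappa_\mu$ is a multiple of some
$\phi_w$. Now apply Lemma~\ref{wall}.
\end{proof}

\subsection*{Second step}
We compare the jets of solutions with $\U_w$. Let $D\sigma=0$, and measure
degrees by means of $h$, where either $h\in\mathcal C$ or $h=h_0$. Put $c_h=0$
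in the first case and $c_h=c$ in the second. Write $\equiv$ for equality modulo
terms $\psi\,\widehat{a'}s$, where $a'$ is a word in $\n$ of lower degree than
the words displayed and $\psi$ is a smooth function independent of $\sigma$.

\begin{lemma}\label{relations}
For words $a,b$ in $\n$ and root vectors $X,Y\in\n$,
$$\widehat a\,\widehat f_i^{\,m_i+1}s\equiv0,\qquad
\widehat a\big(\widehat X\widehat Y-\widehat Y\widehat X-\widehat{[X,Y]}\big)
\widehat bs+c_h\,\widehat a\,\widehat{\phi_w(X,Y)}\,\widehat bs\equiv0.$$
\end{lemma}
\begin{proof}
Apply $\widehat a$ to \eqref{admissible}, and to \eqref{commute} acting on
$\widehat bs$. Expand by the Leibniz rule. A letter of $a$ that differentiates a
coefficient is lost from the word, which lowers its degree. Also,
$\kappa_\mu(X,Y)$ has degree $\deg X+\deg Y-\mu(h)$, so it contributes only
lower terms unless $\mu(h)=0$. Letters from $\bo$ are removed by
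\eqref{reduce}. For $i\notin I$ the first relation holds exactly.
\end{proof}

First take $h\in\mathcal C$. The relations of Lemma~\ref{relations} are then
those that present $\V^*$ as a quotient of the tensor algebra of $\n$. Choose
words $b_1=1,b_2,\dots$ giving a basis of $\V^*$. By induction on degree, every
$\widehat as$ is a combination of the $\widehat b_is$ with smooth coefficients.
By \eqref{reduce}, the finitely many functions $\widehat b_is$ therefore satisfy
a closed linear first order system on $\G$. If they vanish at a point $u$, then
$s$ vanishes on the component of $\G$ through $u$. As $\E^*=U(\n_0)v$ and $M$ is
connected, it follows that $\sigma=0$.

Now take $h=h_0$ and fix $u$ with $c(u)\neq0$. By Lemma~\ref{module} we may
rescale $\phi_w$ so that $c(u)=1$. A non-zero solution defines a non-zero
functional $a\mapsto(\widehat as)(u)$ on the tensor algebra of $\n$. Let $d$ be
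the least degree in which it is non-zero, and let $L_\sigma$ be its restriction
to that degree. The lower terms in Lemma~\ref{relations} vanish at $u$ for
relations of degree $d$. Hence $L_\sigma$ descends to a non-zero functional on
the part of degree $d$ of $\U_w$, which is graded because $\mu_w(h_0)=0$.
Filtering $\ker D$ by $d$, we have embedded the associated graded space in
$\U_w^*$. Thus $\dim\ker D\leq\dim\U_w$.

Suppose $\sigma\neq0$ had zero $N_w$-jet at the point below $u$. Letters from
$\n_0$ are vertical fields, so $L_\sigma$ would vanish on all words with at most
$N_w$ letters from $\g_-$. These span $\U_w$, a contradiction. This proves
part~(1), with $M'$ the image of $\{c\neq0\}$.

\subsection*{Third step}
Let $G$ be split and choose real root vectors. Let $Q$ be the simply connected
group of the real form of $\n_w$. Since $\phi_w$ vanishes on insertion of
$\n_0$, the group $Q_0=\exp\n_0$ is a subgroup of both $Q$ and $P$, and the
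inclusion $\n_w\to\g$ is $Q_0$-equivariant. By \cite[Proposition~1.5.15]{cs},
this inclusion defines a $Q$-invariant Cartan connection on
$$\G=Q\times_{Q_0}P\longrightarrow M_w=Q/Q_0.$$
Along $Q\subset\G$, the fields $\widehat X$ for $X\in\n$ are the left-invariant
ones, so $\kappa=\phi_w$ there. By (K2) the geometry is regular and normal. It
is the model of~\cite{kt}, described using a nilpotent group of symmetries.

Given $L\in\U_w^*$, define $\sigma:Q\to\E$ by
$$\langle av,\sigma(q)\rangle=L(q\cdot a\cdot1)\quad\mbox{for }a\in U(\n_0).$$
This makes sense because $\E^*$ has the presentation \eqref{presentation} with
$\n_0$ in place of $\n$ and $i\notin I$. It is $Q_0$-equivariant, so it defines
a section of $E$. For every word $a$ in $\n$ we have
$(\widehat as)(q)=L(q\cdot a\cdot1)$. Hence $L\mapsto\sigma$ is injective.
For the first BGG operator,
$\langle v_j,D\sigma\rangle=\widehat f_j^{\,m_j+1}s=0$ along $Q$. As $v_j$
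generates $\mathbb F_j^*$ under $\n_0$, we obtain $D\sigma=0$.

Finally, some $L\neq0$ kills all words with fewer than $N_w$ letters from
$\g_-$. The corresponding solution has zero $(N_w-1)$-jet at the base point. By
homogeneity there is such a solution for every point. This completes the proof
of Theorem~\ref{main}.

\section{The affine and conformal cases}\label{explicit}
In these cases $\W=\{s_1s_2\}$, except that for conformal $4$-manifolds there
are two elements, exchanged by reversing orientation. Since $f_{w\theta}\in\n_0$,
the Cartan connection along $Q$ is a torsion-free affine connection on $M_w$
with parallel curvature $\phi_w$. The field $\widehat f_j$ is horizontal for it,
so the first BGG equation is \eqref{killing} or its trace-free part.

Such a connection is locally determined by its curvature at a point. The
curvatures of \eqref{egorov} and \eqref{wave} are parallel, being non-zero
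constant multiples of
$$\epsilon\,dx_1\wedge dx_2\otimes dx_1\otimes\partial/\partial x_n
\quad\mbox{and}\quad\epsilon\,(d\xi_1\wedge d\xi_2)^{\otimes2}.$$
These are the tensors $\phi_w$. So \eqref{egorov}, and \eqref{wave} in split
signature, are local forms of $M_w$.

By \S\ref{proof}, the germs of solutions at the origin are analytic and span a
space of dimension $\dim\U_w$. It is preserved by a dilation with positive
weights, namely $(1,\dots,1,3)$ for \eqref{egorov} and $(1,2,3)$ on
$(\xi,b,\eta)$ for \eqref{wave}. Hence solutions are polynomials, and we may let
all variables be complex. The signature is then immaterial. It remains to
compute the dimension of this space in the first case, and the greatest order of
vanishing at the origin in the second.

In the affine case put $\xi=(x_1,x_2)$. In both cases $\ddot\xi=0$ along
geodesics, and $p=\xi\wedge\dot\xi$ is constant.

\begin{lemma}\label{hartogs}
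Let $F_\epsilon$ be solutions depending polynomially on $\epsilon$. Suppose
that, for each $z\in\C^2\setminus0$, we have a geodesic for the parameter
$\epsilon(z)$, null in the conformal case, lying over the line $\xi\wedge z=1$
with $\dot\xi=z$. Suppose $\epsilon(z)$ and the remaining coordinates are
polynomials in $\xi$, $z$, and some parameters. Then
$$\Psi(e,z)=(e\wedge z)^m\,F_{\epsilon(z)}\big|_{\xi=e/(e\wedge z)}$$
is a polynomial in $e\in\C^2$, $z$, and the parameters.
\end{lemma}
\begin{proof}
Where $z_i\neq0$, an affine parameter is $t=\xi_i/z_i$. Along the geodesic, $F$
has degree at most $m$ in $t$, with coefficients that are polynomial after
inverting $z_i$. So $\Psi$ is polynomial after inverting $z_1$, and also after
inverting $z_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{affine}]
Put $x_0=1$ and $P_{ab}=x_a\dot x_b-x_b\dot x_a$. The flat solution space $\V$
consists of the polynomials of degree $m$ in the $x_a$ and degree $\ell$ in the
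$P_{ab}$. Order the indices as
$$1<n<0<2<\dots<n-1.$$
Semistandard tableaux of shape $(m+\ell,\ell)$ give a basis of monomials for
$\V$, in which a column $(a,b)$ stands for $P_{ab}$ and a column $(a)$ for
$x_a$~\cite[\S8]{fulton}. Call a tableau \emph{good} if the number of $n$'s in
its first row is at most the number of $0$'s.

Let $F$ be a solution for $\epsilon=1$, and let $F_0$ be its part of highest
degree in $(x_n,\dot x_n)$. Rescaling $x_n$ produces solutions
$F_\epsilon=F_0+\epsilon F_1+\cdots$, so $F_0\in\V$. These leading parts span a
space of dimension $\dim\U_w$. We show that it is the span of the good
monomials.

Let $L_1=\xi_1$ and $L_2=\xi_2$, and let $L_3,\dots,L_{n-1},\Lambda$ be
arbitrary linear forms on $\C^2$. Apply Lemma~\ref{hartogs} to the geodesics
$$x_a=L_a(\xi)\quad(1\leq a<n),\qquad x_n=\xi_1\Lambda(\xi)+\beta\xi_2,
\qquad\epsilon=\Lambda(z).$$
Now substitute $\Lambda(\xi)=\alpha\,\xi\wedge z$. In every term of the
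resulting polynomial, the degree in $\alpha$ is at most the degree in $z$. On
the other hand, now $\epsilon=0$. With $L_n=\alpha\xi_1+\beta\xi_2$, the
polynomial is obtained from $F_0$ by
$$x_0\mapsto e\wedge z,\qquad x_a\mapsto L_a(e),\qquad P_{0a}\mapsto L_a(z),
\qquad P_{ab}\mapsto L_a\wedge L_b\qquad(a,b\geq1).$$
This substitution is injective on $\V$, since a generic tangent vector with
$p=1$ occurs. It sends the monomial of a tableau to a polynomial homogeneous in
$z$, of degree the number of $0$'s. Its degree in $\alpha$ is the number $d$ of
$n$'s in the first row. The coefficient of $\alpha^d$ is the image of the
semistandard tableau in which these $n$'s are changed to $1$'s. For fixed $d$
this change is injective, so leading coefficients cannot cancel. Hence $F_0$ is
a combination of good monomials.

Conversely, solutions may be multiplied, adding their types $(m,\ell)$ and
multiplying their leading parts. Columns without $n$ are already solutions. In
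a good tableau, each column headed by $n$, other than $(n,0)$, can be paired
with its own column containing $0$ but not $n$. It therefore suffices to exhibit
the following solutions, where $1\leq a,c<n$:
$$\begin{array}{c|c|l}
\mbox{leading part}&(m,\ell)&\mbox{solution}\\ \hline
P_{0n}&(0,1)&\dot x_n-2px_1\\
P_{1n}&(0,1)&P_{1n}-px_1^2\\
x_0x_n&(2,0)&x_n\\
x_0P_{an}&(1,1)&P_{an}-px_1x_a\\
x_nP_{0a}&(1,1)&x_n\dot x_a-px_1x_a\\
P_{0c}P_{an}&(0,2)&
\dot x_cP_{an}-p(x_1x_a\dot x_c+x_ax_c\dot x_1-x_1x_c\dot x_a).
\end{array}$$
Each is checked by differentiating $m+1$ times, using
$\dot P_{an}=2px_a\dot x_1$. So $\dim\U_w$ is the number of good tableaux, and
Theorem~\ref{main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conformal}]
Let $F\neq0$ be a solution for $g_1$ that vanishes to order exactly $d$ at the
origin. Write $x=(\xi,b,\eta)$. As $x\mapsto-x$ is an isometry, we may suppose
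that $F$ is even or odd in $x$. Then
$F_{\tau^2}(x,\dot x)=\tau^{-d}F(\tau x,\dot x)$ defines solutions $F_\epsilon$
for $g_\epsilon$ that are polynomial in $\epsilon$.

Put $Jz=(z_2,-z_1)$. The geodesic equations are $\ddot\xi=0$, $\ddot b=0$, and
$\ddot\eta=2\epsilon pJ\dot\xi$. For arbitrary matrices $B$ and $T$ of the
appropriate sizes, put $S(\xi)=-2\xi\cdot T\xi-B\xi\cdot B\xi$. Then
$$b=B\xi,\qquad\eta=T\xi+S(\xi)Jz,\qquad\epsilon=S(z)$$
are null geodesics as in Lemma~\ref{hartogs}. Every null vector of $g_\epsilon$
with $p=1$ is tangent to one of them. Indeed, $\xi$ and $z=\dot\xi$ form a
basis, so $b$ and $\dot b$ determine $B$. The equations
$$S(z)=\epsilon,\qquad S(\xi)=2\xi\cdot\eta+b\cdot b,\qquad
S(\xi,z)=z\cdot\eta+\xi\cdot\dot\eta+b\cdot\dot b$$
determine the symmetric part of $T$, and $z\cdot T\xi=z\cdot\eta$ determines its
skew part. The remaining quantity $z\cdot\dot\eta$ is fixed by nullity. A
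non-zero trace-free tensor cannot vanish on all these vectors, so $\Psi\neq0$.

Replacing $z$ by $z/\tau$ multiplies $x$ by $\tau$, $\dot x$ by $\tau^{-1}$, and
$\epsilon$ by $\tau^{-2}$. Thus the polynomial $\Psi$ is homogeneous of degree
$m+\ell-d$ in $z$, and so $d\leq m+\ell$. Equality holds for the solution
$\xi_1^mp^\ell$. Hence $N_w=m+\ell$, and Theorem~\ref{main} gives the statement
about jets. The dimension bound follows because the $i$-jet of a solution with
zero $(i-1)$-jet lies in $V_i$ \cite[\S3]{bceg}.
\end{proof}

\section{Surfaces}\label{surfaceproof}
Here \eqref{negative} fails. We use instead Hitchin's picture~\cite{hitchin}, in
which the points of $M$ become rational curves in the space of geodesics. Our
connection is only smooth, but an abundance of Killing tensors provides an
algebraic substitute for that space.

Sharpness in Theorem~\ref{surfaces} was shown in
Example~\ref{koenigsexample}. Let $W$ be the space of complex Killing tensors of
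valence $\ell$, put $r=\lfloor\ell/2\rfloor$, and suppose that
$$\dim W>(r+1)^2\geq\ell+1.$$
By~\cite{bceg}, a Killing tensor vanishing on an open set is zero. So Killing
tensors form an integral domain, and we may shrink $M$ freely. We start on a
disc where the projective Cotton tensor is nowhere zero.

\subsection*{The surface of geodesics}
The ratios of elements of $W$ have transcendence degree at least two. Otherwise
the image of $TM$ in $\PP(W^*)$ lies in an irreducible curve contained in no
hyperplane. As $\dim W>\ell+1$, the image of each $T_xM$ lies in a hyperplane,
and is therefore a point. The ratios are then functions on $M$ that are constant
along geodesics, forcing $\dim W\leq1$.

The geodesic spray $\Xi$ preserves the induced volume form $\mathrm{vol}$ on
$TM$. For $F_i\in W$, the equation
$$dF_1\wedge dF_2\wedge dF_3=\{F_1,F_2,F_3\}\,\iota_\Xi\mathrm{vol}$$
therefore defines a first integral of degree $3\ell-3$. Its products with
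$\dot x^1$ and with $\dot x^2$ are polynomial in the velocities, so it is a
Killing tensor. Let $\mathcal A$ be the graded algebra generated by $W$ and
these brackets. Its Hilbert function grows at most quadratically,
by~\cite{bceg}. Its fractions of degree zero thus form the function field of a
smooth projective surface $X$. After blowing up, $W\subset H^0(X,A)$ is a linear
system without base points.

Evaluating generators of $\mathcal A$ at $x\in M$ gives a tuple of binary forms.
Shrink $M$ so that the Zariski closure $\mathcal H$ of these tuples is minimal.
Then $\mathcal H$ is irreducible, and proper subvarieties have nowhere dense
preimages in $M$. We may therefore assume that any given generic property of
points of $\mathcal H$ holds for all $x$. Evaluation defines a dominant rational
map $\mathcal H\times\PP^1\dashrightarrow X$, which is a morphism over the
generic point of $\mathcal H$. We obtain non-constant morphisms
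$$\gamma_x:\PP(T_xM\otimes\C)=\PP^1\to X,$$
depending smoothly on $x$, such that $\gamma_x(\dot x)$ is constant along
geodesics. Their images $C_x$ move and lie in one numerical class $C$. Each
$\gamma_x$ has the same degree $\delta$ onto its image, and
$A\cdot C\leq\ell/\delta$.

Nearby points are joined by a geodesic, so their curves meet. Hence $C^2\geq1$.
Blowing up a point common to all $C_x$ lowers $C^2$, so we may suppose there is
no such point. Filtering sections by their order of vanishing along $C_x$ gives
\begin{equation}\label{count}
\dim W\leq\sum_{j\geq0}h^0(C_x,A-jC_x)
\leq\sum_{j\geq0}\max(0,\,A\cdot C-jC^2+1).
\end{equation}
If $\delta\geq2$, this is at most $\binom{r+2}2\leq(r+1)^2$. So $\delta=1$.

Let $K$ be the canonical class of $X$. For $t\in T_xM\otimes\C$, the normal
variation $\partial_t\gamma\wedge d\gamma_x$ is a binary form in $z\in\C^2$ of
degree $-K\cdot C-2$. It is linear in $t$ and vanishes when $z=t$, by constancy
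along geodesics. So it equals $(t\wedge z)J_x(z)$. The curves move, so we may
suppose that $J_x\neq0$. By adjunction,
\begin{equation}\label{degree}
0\leq\deg J_x=C^2-1-2p_a(C_x).
\end{equation}

\begin{lemma}\label{flat}
There is no birational map $X\dashrightarrow\PP(1,1,q)$ taking the $C_x$ to
curves $Y=(\varphi_1(x)X_1+\varphi_2(x)X_2)^q$ with smooth $\varphi_i$.
\end{lemma}
\begin{proof}
Every $t\neq0$ has non-zero normal variation, so
$d\varphi_1\wedge d\varphi_2\neq0$ for general $x$. Along a geodesic the point
$(X_1:X_2:Y)$ is fixed, whence
$\dot\varphi_1\ddot\varphi_2=\dot\varphi_2\ddot\varphi_1$. The linear forms
$d\varphi_i$ are coprime, so $\nabla d\varphi_i=\Upsilon\odot d\varphi_i$ for
one complex $1$-form $\Upsilon$. A complex projective change thus makes $\nabla$
flat, and the Cotton tensor vanishes.
\end{proof}

We also need a classical fact \cite[\S V.4]{bhpv}, \cite[\S4.3]{gh}. If a smooth
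rational curve $C\subset X$ has $C^2=q>0$, then $X$ is rational, and $|C|$ maps
it birationally onto a surface of degree $q$ in $\PP^{q+1}$, contracting exactly
the curves disjoint from $C$. For $q=3$ the image is either the plane blown up
at one point or the cone $\PP(1,1,3)$.

If $C^2=1$, then $C_x$ is smooth by \eqref{degree}. The $C_x$ become lines in
$\PP^2$, contrary to Lemma~\ref{flat}. So $C^2\geq2$. If $A\cdot C\leq2r$, then
\eqref{count} is at most $(2r+1)+(2r-1)+\dots+1=(r+1)^2$. This settles even
$\ell$, and leaves the case $A\cdot C=\ell=2r+1$.

\subsection*{Odd valence}
If $C^2\geq3$ and $r\geq2$, compare \eqref{count} with the same sum of odd
numbers. The term $j=0$ is larger by one, the term $j=2$ is smaller by at least
one, and no other term is larger. If $r=1$ and $C^2\geq4$, then \eqref{count}
gives $4$. Two possibilities remain:
$$\mbox{(a)}\ \ C^2=2;\qquad\qquad
\mbox{(b)}\ \ C^2=\ell=3\mbox{ and }\dim W=5.$$
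In both, $C_x$ is smooth: by \eqref{degree} in (a), and in (b) because equality
in \eqref{count} requires $h^0(C_x,A)=4$. Since $A\cdot C=\ell$, the restriction
of $F\in W$ to $T_xM$ is $\gamma_x^*F$.

Choose $F_i\in W$ with algebraically independent ratios. The cyclic sum
$\varpi=\sum F_1\,dF_2\wedge dF_3$ is a non-zero section of $K+3A$. Contract the
definition of the bracket with the Euler field, and evaluate on a horizontal and
a vertical vector. Up to a non-zero constant, we find
$$\{F_1,F_2,F_3\}\big|_{T_xM}=J_x\cdot\gamma_x^*\varpi.$$
By the choice of $\mathcal A$, the power $\{F_1,F_2,F_3\}^\ell$ is a rational
section of $(3\ell-3)A$. Subtract $\ell\divi\varpi$ from its divisor. The result
is a divisor $R$ on $X$, independent of $x$, with
\begin{equation}\label{ramification}
R\sim-3A-\ell K,\qquad\gamma_x^*R=\ell\divi J_x.
\end{equation}

The $C_x$ have no common point. After shrinking $M$, they therefore meet the
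support of $R$ at smooth points, with constant multiplicities, and these points
move with non-zero derivative. Let $C_x$ meet a component $B$, of coefficient
$\beta$ in $R$, with multiplicity $e$. In local coordinates $(a,b)$ with
$B=\{b=0\}$, the curve $C_x$ is
$$b=u(x,a)\,(a-a_0(x))^e,\qquad u\neq0,\quad da_0\neq0.$$
Differentiating in $x$ shows that $J_x$ vanishes there to order exactly $e-1$.
By \eqref{ramification}, $\beta e=\ell(e-1)$. So $e>1$ and $e$ divides $\ell$.
All zeros of $J_x$ arise in this way, and \eqref{degree} gives
$\sum(e-1)=C^2-1$.

In case (a) we get $e=2$, which is impossible as $\ell$ is odd.

In case (b) there is a single intersection point, with $e=3$ and $\beta=2$. Some
non-zero element of $W$ vanishes on $C_x$, so $A-C$ is effective. It has degree
zero on $C$ and is therefore contracted by $|C|$. On the cubic surface in
$\PP^4$, \eqref{ramification} becomes
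$$2B\sim-3(K+C).$$
On the blown-up plane, $-(K+C)$ is the class of a line, and three times this
class is not divisible by two. On $\PP(1,1,3)$ we have $K=\mathcal O(-5)$ and
$C=\mathcal O(3)$, so $B\in|\mathcal O(3)|$. As $B$ is irreducible, we may choose
coordinates with $B=\{Y=0\}$. Each $C_x$ meets $B$ in one triple point, so has
the form $Y=(\varphi_1X_1+\varphi_2X_2)^3$. This contradicts Lemma~\ref{flat}
and proves Theorem~\ref{surfaces}.

\begin{remark}
The element $w$ in Theorem~\ref{main}(1) labels a non-zero component of the
harmonic curvature, and $M_w$ has no other component. So the theorem also gives
sharp bounds when prescribed components are required to vanish, as for
torsion-free Grassmannian structures.
\end{remark}

\begin{remark}
Applying Theorem~\ref{conformal} to open subsets shows that $(m+\ell)$-jets
suffice on a dense open part of the set where the Weyl tensor is non-zero.
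\end{remark}

\begin{remark}
Some cases of the gap problem are not settled here. For non-split real forms the
bounds of Theorem~\ref{main} are valid but need not be attained. In definite and
Lorentzian conformal geometry smaller values are known for particular
equations~\cite{dt,gs}. In rank two we have treated only Killing tensors on
surfaces. Finally, although $\U_w$ is explicitly presented, we have no closed
formula for its dimension in general.
\end{remark}

\end{document}
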